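# A SHORT DERIVATION OF THE CONJUGATE PRIOR ON THE CELL PROBABILITIES OF A HIERARCHICAL LOG-LINEAR MODEL

Claude

*Autonomous unpublished manuscript*

Massam, Liu and Dobra obtained the distribution that the Diaconis–Ylvisaker prior of a hierarchical log-linear model induces on the free cell probabilities. We give a short proof of their theorem. Up to a triangular linear map and an exponential, the change of variables moves all points in one fixed direction, so its Jacobian comes from the derivative of a concave function of one variable. The same function shows that the change of variables can be two-to-one, and the published formula must then be summed over two branches. We also give brief proofs of the identification with the hyper Dirichlet and of a corrected form of the strong hyper Markov property.

**1. Introduction.** Suppose that the counts of a contingency table are multinomial and that the cell probabilities obey a hierarchical log-linear model. For decomposable graphical models, the usual conjugate prior is the hyper Dirichlet of Dawid and Lauritzen [4]. Massam, Liu and Dobra [9], following the preprint of Liu and Massam [8], extended it to all hierarchical models by placing the prior of Diaconis and Ylvisaker [5] on the baseline log-linear parameters.

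Their main theorem, Theorem 4.1 of [9], says that the induced density of the free cell probabilities is a Dirichlet-type monomial divided by an explicit function $K$. The work lies in a Jacobian. In Appendix A.4 of [9], its matrix is computed entry by entry and reduced, by alternating row operations, to a rank-one perturbation of the identity, after which a multiple sum is rearranged. Letac and Massam [7] later simplified the notation of the model, but we know of no later proof of the theorem.

In this paper, we replace that computation by the identity

$$\log p_J=Z\bigl(\theta-k(\theta)v\bigr).$$

Here $p_J$ is the vector of free cell probabilities, $k$ is the cumulant function, $Z$ is a constant matrix of determinant 1 and $v$ is a constant vector of signs. The only nonlinear map on the right acts within lines parallel to $v$, so one directional derivative gives its Jacobian. The second derivative settles whether the map is one-to-one, which the change of variables requires and which [9] does not examine.

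A second aim is to treat the two companion results of [9]. These are Proposition 4.1, on the hyper Dirichlet, and Theorem 3.1, on the strong hyper Markov property, whose proof is omitted there. Our versions of the three results carry the same numbers as the originals. Both theorems need corrections, which we state and justify. No result of [9] is used in our proofs.

Section 2 describes the model. Section 3 writes the prior as a monomial and states the hyper Markov property. Section 4 derives the induced prior and compares the argument with earlier work, and Section 5 gives examples. The main theorem is proved in Section 4.3 and relies only on Sections 2 and 3.1. The companion results are proved in the Appendix.

## 2. The log-linear model.

2.1. *The parametrization.* We use essentially the notation of [7]. Let $V$ be a finite set of variables. Each $\gamma\in V$ has a finite set $\mathcal I_\gamma$ of at least two levels, one of which is called 0. For a cell $i\in\mathcal I=\prod_\gamma\mathcal I_\gamma$, let $\operatorname{supp}i=\{\gamma:i_\gamma\ne0\}$ and $|i|=|\operatorname{supp}i|$. The cell with empty support is written 0.

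Write $j\preceq i$ if $j_\gamma\in\{0,i_\gamma\}$ for all $\gamma$. The cells below a given cell correspond to the subsets of its support, so the binomial theorem gives

$$(2.1)\qquad \sum_{i:\,m\preceq i\preceq j}(-1)^{|j|-|i|}=\begin{cases}1,&m=j,\\0,&m\neq j.\end{cases}$$

Let $\mathcal D$ be a nonempty family of nonempty subsets of $V$, closed under taking nonempty subsets. The *free cells* form the set $J=\{j:\operatorname{supp}j\in\mathcal D\}$. The set $J_0=J\cup\{0\}$ contains every cell below any of its members. The hierarchical model consists of the distributions $p$ given, for $\theta\in\mathbb R^J$, by

$$(2.2)\qquad \log p(i)=\sum_{j\in J,\,j\preceq i}\theta_j-k(\theta),\qquad k(\theta)=\log\sum_{i\in\mathcal I}\exp\sum_{j\in J,\,j\preceq i}\theta_j.$$

It is *graphical* if $\mathcal D$ is the family of nonempty complete subsets of a graph $G$ on $V$. The vector of free cell probabilities is $p_J=(p(j),j\in J)$.

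Call a linear map *unitriangular* if its matrix, suitably ordered, is triangular with unit diagonal. Ordering the cells by $|j|$ shows that

$$(Z\theta)_j=\sum_{m\in J,\,m\preceq j}\theta_m,\qquad j\in J,$$

defines such a map. Since $(Z\theta)_j=\log(p(j)/p(0))$, the distribution $p$ determines $\theta$.

2.2. *The Euler characteristic.* For $H\subseteq V$, let

$$\chi(H)=\sum_{D\in\mathcal D,\,D\subseteq H}(-1)^{|D|-1},$$

and write $\chi(i)$ for $\chi(\operatorname{supp}i)$. If $v\in\mathbb R^J$ has coordinates $v_j=(-1)^{|j|-1}$, then

$$(2.3)\qquad \chi(i)=\sum_{j\in J,\,j\preceq i}v_j.$$

Clearly $\chi(0)=0$. Taking $m=0$ in (2.1) gives

$$(2.4)\qquad \chi(j)=1\ \text{ for all }j\in J,\qquad\text{that is,}\qquad Zv=(1,\dots,1)^t.$$

The following classical fact serves only to shorten the final formula for graphical models. Recall from [6] that an induced subgraph $G_H$ is *decomposable* if it is complete, or if $H=A\cup B$, where $A$ and $B$ are proper subsets inducing decomposable subgraphs, $S=A\cap B$ is complete, and no edge joins $A\setminus S$ to $B\setminus S$.

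LEMMA 2.1. *In a graphical model, $\chi(H)=1$ if $G_H$ is nonempty, connected and decomposable.*

PROOF. For complete $H$, this is (2.4). Otherwise take $A,B,S$ as above. Since $H$ is connected, $S$ is nonempty. The sets $A$ and $B$ are connected, because an excursion of a path outside either set begins and ends in the complete set $S$. Every complete subset of $H$ lies in $A$ or in $B$. By induction, $\chi(H)=\chi(A)+\chi(B)-\chi(S)=1$. □

## 3. The conjugate prior for $\theta$.

3.1. *The prior as a monomial.* For $s\in\mathbb R^J$ and $\alpha\in\mathbb R$, the conjugate prior has Lebesgue density

$$(3.1)\qquad \pi(\theta)=I^{-1}\exp\{\langle\theta,s\rangle-\alpha k(\theta)\}.$$

Our only assumption is that the normalizing constant $I=I(s,\alpha)$ is finite. Put $s_0=\alpha$ and define

$$(3.2)\qquad \nu(i)=\sum_{j\in J_0,\,j\succeq i}(-1)^{|j|-|i|}s_j,\qquad i\in\mathcal I.$$

This table vanishes outside $J_0$, and its entries may be negative.

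LEMMA 3.1. *We have*

$$(3.3)\qquad \pi(\theta)=I^{-1}\prod_{i\in J_0}p(i)^{\nu(i)}.$$

PROOF. Interchanging the sums and using (2.1), we get

$$(3.4)\qquad \sum_{i\succeq m}\nu(i)=s_m,\qquad m\in J_0.$$

Hence (2.2) gives $\sum_i\nu(i)\log p(i)=\langle\theta,s\rangle-\alpha k(\theta)$. □

3.2. *The strong hyper Markov property.* In this subsection the model is graphical. For $A\subseteq V$, identify $\mathcal I_A=\prod_{\gamma\in A}\mathcal I_\gamma$ with the cells supported in $A$, and put $J_A=J\cap\mathcal I_A$. The *model on $A$* is the graphical model of $G_A$. Its prior with hyperparameters $(s_j,j\in J_A)$ and $\alpha$ is denoted $\pi_A$, and its normalizing constant $I_A$, with $\pi_\varnothing=I_\varnothing=1$.

Let $p^A$ and $\nu^A$ be the $A$-marginal tables. If $p^A$ belongs to the model on $A$, we write $\theta^A$ for its parameter. The table $\nu^A$ vanishes outside $J_A\cup\{0\}$ and solves the unitriangular system (3.4) for that set. It is therefore the table (3.2) of the model on $A$:

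$$(3.5)\qquad \nu^A(i)=\sum_{j\in J_A\cup\{0\},\,j\succeq i}(-1)^{|j|-|i|}s_j.$$

Let $P_1,\dots,P_r$ be a perfect sequence of the prime components of $G$. Put

$$H_l=P_1\cup\dots\cup P_l,\qquad S_l=P_l\cap H_{l-1},\qquad R_l=P_l\setminus S_l,$$

with $H_0=\varnothing$. We use only that $H_r=V$, that each $S_l$ is complete, and that no edge joins $R_l$ to $H_{l-1}\setminus S_l$.

THEOREM 3.1. (a) *Each $p^{P_l}$ belongs to the model on $P_l$. The vector $\eta_l$ of those $\theta^{P_l}_j$ for which $\operatorname{supp}j$ meets $R_l$ parametrizes the conditional distribution of $R_l$ given $S_l$. Under (3.1), the vectors $\eta_1,\dots,\eta_r$ are independent, with joint density*

$$(3.6)\qquad \prod_{l=1}^r\frac{\pi_{P_l}(\theta^{P_l})}{\pi_{S_l}(\theta^{S_l})}.$$

*Moreover, $I=\prod_l I_{P_l}/I_{S_l}$.*

(b) *For $m\in\mathcal I_{S_l}$, let $\theta^{R_l|m}$ be the parameter of the conditional distribution $p(\cdot\,|\,m)$ in the model on $R_l$. For fixed $l$, these vectors are independent if and only if every vertex of $R_l$ is adjacent to every vertex of $S_l$. In that case, together they form a unitriangular image of $\eta_l$, and $\theta^{R_l|m}$ follows the prior (3.1) on $R_l$, with $s_j$ replaced by $\sum_{i\in\mathcal I_{R_l},\,i\succeq j}\nu^{P_l}(m,i)$ and $\alpha$ replaced by $\nu^{S_l}(m)$.*

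In [9], the independence in (b) is asserted for all graphs. Example 5.3 shows that the adjacency condition can fail. It always holds for decomposable graphs, whose prime components are complete.

## 4. The induced prior on the cell probabilities.

4.1. *Decomposable graphical models.* Let $G$ be decomposable, with cliques $C_1,\dots,C_r$ in a perfect order and separators $S_2,\dots,S_r$. For each $j\in J$, choose a clique or separator $C(j)$ containing $\operatorname{supp}j$, and take $p^G=(p^{C(j)}(j),j\in J)$ as free marginal probabilities. Write

$$\operatorname{Dir}(q;a)=\Gamma\Bigl(\sum_i a(i)\Bigr)\prod_i\frac{q(i)^{a(i)-1}}{\Gamma(a(i))}.$$

PROPOSITION 4.1. *Under (3.1), the vector $p^G$ has the hyper Dirichlet density*

$$(4.1)\qquad \frac{\prod_{l=1}^r\operatorname{Dir}(p^{C_l};\nu^{C_l})}{\prod_{l=2}^r\operatorname{Dir}(p^{S_l};\nu^{S_l})},$$

*with hyperparameters given by (3.5), and*

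$$(4.2)\qquad I=\frac{\prod_{l=1}^r\prod_{i\in\mathcal I_{C_l}}\Gamma(\nu^{C_l}(i))}{\Gamma(\alpha)\prod_{l=2}^r\prod_{i\in\mathcal I_{S_l}}\Gamma(\nu^{S_l}(i))}.$$

4.2. *Relation to earlier work.* In [9], Proposition 4.1 is deduced from a Jacobian quoted from Leucari, who is also credited there with the identification (4.1). Our proof does not need that Jacobian. It rests on the splitting into marginal and conditional models that also proves Theorem 3.1. This splitting is a cut in the sense of Barndorff-Nielsen [2], and an instance of the collapsibility studied by Asmussen and Edwards [1]. For decomposable graphs, the triangular relations between joint, marginal and conditional parameters are in Consonni and Massam [3]. Appendix A.1 applies the same idea to one complete separator at a time.

As for the main theorem, Lemma 3.1 is the usual exponential form of the multinomial likelihood, applied to a signed table. Lemma 2.1 is the easy half of Lemma 4.2 of [9], proved by the same inclusion–exclusion. The other half is not needed, and Example 5.2 shows that it is false. The formula for the Jacobian below is due to [9], where its rank-one structure appears after the row operations. Our contribution is the identity (4.4), which exhibits this structure before any differentiation, together with its consequences for injectivity.

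4.3. *General hierarchical and graphical models.* For $p$ in an arbitrary hierarchical model, let

$$(4.3)\qquad K(p)=\frac1{p(0)}\Bigl(1-\sum_{i\in\mathcal I}\chi(i)p(i)\Bigr).$$

Let $\Theta_+$ and $\Theta_-$ be the open subsets of $\mathbb R^J$ on which $K>0$ and $K<0$, respectively.

LEMMA 4.1. *The Jacobian determinant of $\theta\mapsto p_J$ is $K(p)\prod_{i\in J_0}p(i)$. The map is one-to-one on each of $\Theta_+$ and $\Theta_-$, and the set where $K=0$ has Lebesgue measure zero.*

PROOF. By (2.2) and (2.4),

$$(4.4)\qquad \log p_J=Z\,T(\theta),\qquad\text{where}\quad T(\theta)=\theta-k(\theta)v.$$

The map $T$ sends each line parallel to $v$ into itself:

$$T(\theta+tv)=\theta+\varphi(t)v,\qquad \varphi(t)=t-k(\theta+tv).$$

By (2.3), $k(\theta+tv)=k(\theta)+\log\sum_ip(i)e^{t\chi(i)}$. Since $\chi$ takes both of the values 0 and 1,

$$(4.5)\qquad \varphi'(0)=1-E_p\chi=p(0)K(p),\qquad \varphi''(0)=-\operatorname{Var}_p\chi<0.$$

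In a basis whose last vector is $v$, the map $T$ changes only the last coordinate, so its Jacobian determinant is $\varphi'(0)$. The map $Z$ contributes the factor 1 and the exponential contributes $\prod_{j\in J}p(j)$. This proves the formula.

As $\theta$ is arbitrary, (4.5) shows that $p(0)K(p)$ is strictly decreasing along every line parallel to $v$. Each such line thus contains at most one zero of $K$, and the zeros form a null set by Fubini's theorem. The line meets $\Theta_+$ and $\Theta_-$ in intervals on which $\varphi$ is strictly monotone. Distinct lines have disjoint images under $T$, so injectivity follows. □

We can now prove the main theorem.

THEOREM 4.1. *Consider any hierarchical model and any proper prior (3.1). On each of $\Theta_+$ and $\Theta_-$, the prior has, in the coordinates $p_J$, the density*

$$(4.6)\qquad f(p)=\frac{1}{I\,|K(p)|}\;p(0)^{\nu(0)-1}\prod_{j\in J}p(j)^{\nu(j)-1},$$

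*where $\nu$ is given by (3.2). The density of $p_J$ at a point $z$ is the sum of $f(p)$ over the distributions $p$ of the model, at most two in number, with $p_J=z$ and $K(p)\neq0$. For a graphical model,*

$$(4.7)\qquad K(p)=1-\sum_{i:\ \operatorname{supp}i\in\mathcal U}(\chi(i)-1)\frac{p(i)}{p(0)},$$

*where $\mathcal U$ is the family of nonempty sets inducing a disconnected or nondecomposable subgraph.*

PROOF. By Lemma 4.1, the sets $\Theta_+$ and $\Theta_-$ together carry all the mass, and $\theta\mapsto p_J$ is a diffeomorphism of each onto its image. Dividing (3.3) by the absolute value of the Jacobian gives (4.6), and the two contributions add. Finally, $p(0)K(p)=\sum_i(1-\chi(i))p(i)$. The cell 0 contributes $p(0)$, and by Lemma 2.1 the other cells with support outside $\mathcal U$ contribute nothing. This gives (4.7). □

Formula (4.6) is (4.17) of [9], with $\nu(j)$ and $\nu(0)$ in the roles of $\alpha(i(D))$ and $\alpha_\varnothing$. We have corrected three misprints in that statement:

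1. The summand in (4.18) should be $(-1)^{|F\setminus D|}s(j_F)$.
2. The sum in (4.19) should be added to $\alpha$, not subtracted.
3. The function $K$ should be divided by $p_\varnothing$.

Example 4.2 of [9] agrees with these corrections. The absolute value and the sum over two branches are a substantive change, and the next result says exactly when they are needed.

PROPOSITION 4.2. *If $\chi(H)\le1$ for all $H\subseteq V$, then $K\geq1$ and $\theta\mapsto p_J$ is one-to-one. Otherwise, $\Theta_+$ and $\Theta_-$ are nonempty and have the same image. A graphical model falls under the first case if and only if its graph is complete.*

PROOF. In the first case, $p(0)K(p)=\sum_i(1-\chi(i))p(i)\ge p(0)$, so $\Theta_+=\mathbb R^J$. In the second, $\chi-1$ takes both signs. On every line, the strictly concave function

$$\varphi(t)=-k(\theta)-\log\sum_ip(i)e^{t(\chi(i)-1)}$$

then tends to $-\infty$ at both ends. It takes each value below its maximum once with positive slope and once with negative slope. The last assertion follows from (2.4) and from $\chi(\{\gamma,\delta\})=2$ for nonadjacent vertices $\gamma,\delta$. □

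**5. Examples.** All variables in this section are binary, and each nonzero cell is named by its support.

EXAMPLE 5.1. Let $a$ and $b$ be independent, with success probabilities $x$ and $y$. Then

$$p_J=\bigl(x(1-y),\,(1-x)y\bigr),\qquad p(0)K(p)=1-x-y.$$

The pairs $(x,y)$ and $(1-y,1-x)$ give the same $p_J$. For $\alpha=2$ and $s=(1,1)$, the pair $(x,y)$ is uniform on the unit square and $f(p)=|1-x-y|^{-1}$. Each branch has mass $1/2$, so neither branch alone gives a probability density.

EXAMPLE 5.2. For the four-cycle $abcd$, we have $\chi(ac)=\chi(bd)=2$ and $\chi(abcd)=0$. Hence

$$K(p)=1-\frac{p(ac)+p(bd)-p(abcd)}{p(0)},$$

as in Example 4.2 of [9]. Now add a fifth vertex adjacent to the other four. The resulting graph is prime and nondecomposable, yet $\chi(V)=5-8+4=1$. Thus the converse of Lemma 2.1 fails even for prime graphs.

EXAMPLE 5.3. Attach a pendant vertex $e$ to the vertex $a$ of the four-cycle, and take $P_1=\{a,e\}$ and $P_2=\{a,b,c,d\}$. The main effect of $c$ in the conditional distribution of $\{b,c,d\}$ is $\theta_c$ at both levels of $a$. The vectors $\theta^{R_2|0}$ and $\theta^{R_2|1}$ therefore share a coordinate. They are not independent and have no joint Lebesgue density.

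## APPENDIX

**A.1. Proof of Theorem 3.1.** Suppose that $V=A\cup P$, that $S=A\cap P$ is complete, and that no edge joins $R=P\setminus S$ to $A\setminus S$. Split $\theta=(\tau,\eta)$, where $\tau=(\theta_j,j\in J_A)$. A complete set meeting $R$ lies in $P$, so we may define

$$w(i_P)=\exp\sum_{j\in J\setminus J_A,\,j\preceq i_P}\eta_j,\qquad W(i_S)=\sum_{i_R}w(i_S,i_R).$$

By (2.2),

$$p(i_R\,|\,i_A)=\frac{w(i_P)}{W(i_S)},\qquad p^A(i_A)\propto W(i_S)\exp\sum_{j\in J_A,\,j\preceq i_A}\tau_j.$$

The conditional distribution depends on $\eta$ alone. It also determines $w$, since $w(i_S,0)=1$, and $w$ determines $\eta$ by triangularity.

Because $S$ is complete, the invertibility of $Z$ for the model on $S$ shows that every function of $i_S$ has the form $c_0+\sum_{j\in J_S,\,j\preceq i_S}c_j$. Applied to $\log(p^S/W)$, this shows that $p^P=p^Sw/W$ lies in the model on $P$, and that $\eta$ consists of its parameters whose support meets $R$. Applied to $\log W$, it shows that $p^A$ lies in the model on $A$, with

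$$\theta^A=\tau+c(\eta)$$

for a smooth function $c$. For each fixed $\eta$ this is a translation. Hence $\theta\mapsto(\theta^A,\eta)$ is a bijection of $\mathbb R^J$ that preserves Lebesgue measure. Moreover,

$$(\mathrm A.1)\qquad \prod_{i\in\mathcal I}p(i)^{\nu(i)}=g(\eta)\prod_{i\in\mathcal I_A}p^A(i)^{\nu^A(i)},\qquad g(\eta)=\prod_{i\in\mathcal I_P}p(i_R\,|\,i_S)^{\nu^P(i)}.$$

By Lemma 3.1, (3.5) and Tonelli's theorem, $I=I_A\int g$, and both factors are finite. It follows that $\theta^A$ and $\eta$ are independent, with densities $\pi_A$ and $g/\int g$.

Exchanging $A$ and $P$ shows that $I_P$ is finite too. We may therefore repeat the argument with $(P,S)$ in place of $(V,A)$. The function $g$ is unchanged, so

$$\int g=\frac{I_P}{I_S},\qquad \frac{g(\eta)}{\int g}=\frac{\pi_P(\theta^P)}{\pi_S(\theta^S)}.$$

Part (a) follows by induction on $r$, with $A=H_{r-1}$ and $P=P_r$.

For (b), drop the index $l$. The definition of $w$ gives

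$$(\mathrm A.2)\qquad \theta^{R|m}_j=\sum_{m'\preceq m,\ (m',j)\in J}\eta_{(m',j)},\qquad m\in\mathcal I_S,\ j\in J_R.$$

Suppose that every vertex of $R$ is adjacent to every vertex of $S$. Then every pair $(m',j)$ is in $J$, and (A.2) is unitriangular. The function $g$ is the product over $m$ of the factors $\prod_{i\in\mathcal I_R}p(i\,|\,m)^{\nu^P(m,i)}$. By (2.2), each factor is proportional to the stated prior density of $\theta^{R|m}$. This proves independence.

Suppose instead that $\gamma\in S$ and $\delta\in R$ are not adjacent, and take $j$ with support $\{\delta\}$. Then (A.2) is a nonzero linear form in $\eta$ that does not depend on $m_\gamma$. Two of the vectors thus share a nondegenerate coordinate and cannot be independent. □

**A.2. Proof of Proposition 4.1.** Take $P_l=C_l$, so that the adjacency condition of Theorem 3.1(b) holds for all $l$. The model on $R_l$ is saturated, and there $K=1$. By Theorems 3.1 and 4.1, the conditional distributions $p(\cdot\,|\,m)$, for $m\in\mathcal I_{S_l}$ and $1\le l\le r$, are independent with densities $\operatorname{Dir}(p(\cdot\,|\,m);\nu^{C_l}(m,\cdot))$. Integrability forces these hyperparameters to be positive.

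For $l=1,\dots,r$ in turn, replace the coordinates $p(i\,|\,m)$, $i\ne0$, by

$$p^{C_l}(m,i)=p^{S_l}(m)\,p(i\,|\,m).$$

Since $p^{S_l}$ depends only on earlier blocks, this rescales the $l$th block, whose factor in the density becomes

$$\prod_{m\in\mathcal I_{S_l}}\frac{\operatorname{Dir}(p(\cdot\,|\,m);\nu^{C_l}(m,\cdot))}{p^{S_l}(m)^{|\mathcal I_{R_l}|-1}}=\frac{\operatorname{Dir}(p^{C_l};\nu^{C_l})}{\operatorname{Dir}(p^{S_l};\nu^{S_l})}.$$

This proves (4.1) when $C(j)$ is the first clique containing $\operatorname{supp}j$. For any choice of the sets $C(j)$, (2.1) gives

$$p^{C(j)}(j)=\sum_{m\in J_{C(j)},\,m\succeq j}(-1)^{|m|-|j|}\mu_m,\qquad \mu_m=\sum_{i\succeq m}p(i).$$

Every choice of $p^G$ is thus a unitriangular image of the same vector $\mu$, so (4.1) holds for all of them.

Finally, for a nonempty complete set $A$, Theorem 4.1 identifies $I_A$ with the Dirichlet integral $\prod_i\Gamma(\nu^A(i))/\Gamma(\alpha)$. This expression also gives $I_\varnothing=1$. Substitution in $I=\prod_lI_{C_l}/I_{S_l}$ yields (4.2). □
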